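# Linear Lower Bounds for Group-Strategyproof Facility Location on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized group-strategyproof mechanisms that place one facility on a network. Alon, Feldman, Procaccia and Tennenholtz conjectured in 2009 that on some network no such mechanism approximates the social cost of $n$ agents within $o(n)$.

We prove the conjecture. The optimal ratio is $\Theta(n)$ on every fixed network that has a 2-connected part with three branch points. Examples are the complete graph on four vertices and the $3\times3$ grid, with arbitrary edge lengths. In the worst case over networks, the optimal ratio lies between $n/2-1$ and $n/2$.

We also determine the optimal ratio for the maximum cost on every network. For $n\ge3$ it is $3/2$ on paths and circles, and $2$ on all other networks. The case of the circle answers a second question of the same authors.

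## 1 Introduction

Suppose that $n$ agents live on a road network and one facility is to be built on it. A mechanism receives their reported locations and returns a lottery over sites. Each agent pays her expected distance to the facility. The mechanism is *strategyproof* if lying never helps a single agent. It is *group-strategyproof* if no joint lie strictly helps every member of a coalition.

Deterministic mechanisms are well understood. Moulin [1980] characterized them on the line, and on a tree the median is both group-strategyproof and optimal for the social cost. Schummer and Vohra [2002] showed that an onto strategyproof rule has a dictator on each cycle. A single cycle therefore forces the deterministic approximation ratio up to $n-1$.

Randomization removes this obstacle for individual lies. Working in the framework of Procaccia and Tennenholtz [2009], Alon et al. [2009] showed that choosing a uniformly random report is strategyproof, with ratio $2-2/n$ on every network. This rule is group-strategyproof on a circle, but fails to be so as soon as a vertex has degree three. They conjectured that on some network every randomized group-strategyproof mechanism has ratio $\Omega(n)$. For the maximum cost, they gave a strategyproof $3/2$-approximation on the circle and asked whether a group-strategyproof one exists.

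Later work has mostly concerned individual lies, both on networks [Meir 2019; Rogowski and Dziubiński 2026] and in Euclidean space [Barak 2026; Hastings and Ivkov 2026]. Lower bounds of that kind cannot prove the conjecture, since they never exceed $2$. We know of no earlier superconstant lower bound for the conjecture's setting.

The closest work is that of Tang, Yu and Zhao [2020], on strictly convex normed spaces. They prove that a unanimous, translation-invariant, group-strategyproof mechanism keeps its lottery on the segment between two fixed agents, which gives a lower bound of $n/2-1$. Their idea is to confine the lottery by letting agents agree on a common report, to follow it through small moves using the continuity of each agent's cost, and to pass to many agents by binding them into groups. We carry this idea over to networks, where neither strict convexity nor translations are available.

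### 1.1 Our Results

A *block* of a network is a maximal 2-connected part. A *branch point* of a block is a vertex of degree at least three within that block. Our main theorem proves the conjecture on a fixed network.

**Theorem 1.** *Suppose that some block of $G$ has at least three branch points. Then there is $c(G)>0$ such that, for every $n$, every group-strategyproof mechanism on $G$ has approximation ratio at least $c(G)\,n$ for the social cost.*

The hypothesis holds for every network that contains a subdivision of $K_4$, and in particular for every 3-connected network. The only 2-connected networks that it omits are circles and *theta graphs*, which consist of two points joined by three or more internally disjoint paths. Circles have to be omitted, by the result of Alon et al.

The constant $c(G)$ comes from a compactness argument and is not explicit. If the network may depend on $n$, we determine the ratio to within an additive $1$.

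**Theorem 2.** *For every $n\ge3$ and $\rho<n/2-1$, some planar network admits no group-strategyproof $\rho$-approximation for the social cost. Every network admits a group-strategyproof $n/2$-approximation.*

For the maximum cost we obtain a complete classification.

**Theorem 3.** *Let $n\ge3$. The optimal ratio of group-strategyproof mechanisms for the maximum cost is $3/2$ if $G$ is a path or a circle, and $2$ otherwise.*

Alon et al. proved a lower bound of $2-o(1)$ on trees that grow with $n$. Their bound needs only strategyproofness. Ours needs group-strategyproofness, but it is exact and already holds for three agents on a star with three arms.

| Objective | Network | Optimal ratio | Source |
|---|---|---|---|
| social cost | tree | $1$ | known |
| social cost | circle | at most $2-2/n$ | Alon et al. |
| social cost | has a block with three branch points | $\Theta(n)$ | Theorem 1 |
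| social cost | worst case | $[n/2-1,\ n/2]$ | Theorem 2 |
| maximum cost | path | $3/2$ | Procaccia and Tennenholtz |
| maximum cost | circle | $3/2$ | Theorem 3 |
| maximum cost | any other network | $2$ | Theorem 3 |

*Table 1. Randomized group-strategyproof mechanisms with $n\ge3$ agents.*

### 1.2 Our Techniques

Call a coalition *null* at a point $v$ if no common report of its members moves the facility away from $v$ when everyone else reports $v$. Branch points force many coalitions to be null, while cycles forbid this. The lower bounds come from this conflict.

#### 1.2.1 Output Space Reduction

Branch points take over the role of strict convexity. If three agents sit on three different edges near a vertex, then a lottery that uses all three edges is beaten, for all of them, by a single point. One of the edges must therefore go unused.

#### 1.2.2 Cost Continuity

An agent's cost is Lipschitz in her own location, although the lottery itself may jump. As in the pivotal lemma of Tang et al., we obtain contradictions by comparing the small moves of two different agents. This yields two base cases.

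**Informal version of Corollary 3.7.** *At a branch point of a block, one of any three disjoint coalitions is null.*

**Informal version of Lemma 3.9.** *The agents cannot be divided into three coalitions that are null at three distinct points of a suitable cycle.*

#### 1.2.3 Scale Reduction

The null coalitions may differ from one branch point to the next. A moving-knife argument, in the style of Dubins and Spanier [1961], nevertheless divides all but two agents into three groups, each null at its own branch point. If the ratio is $o(n)$, the two remaining agents have vanishing influence. In the limit they can be absorbed into one of the groups, which contradicts the second base case.

## 2 Preliminaries

A *network* $G$ is a finite connected graph with at least one edge, whose edges are segments of positive length. The agents $N=\{1,\dots,n\}$ and the facility may be at any point of an edge. We write $d$ for the shortest-path distance, and
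$$I(p,q)=\{y\in G: d(p,y)+d(y,q)=d(p,q)\}.$$

A *lottery* is a Borel probability measure on $G$, and we identify a point with the lottery concentrated on it. An agent at $x$ has cost $d(x,P)=\mathbb E_{y\sim P}\,d(x,y)$ for the lottery $P$. We have $d(p,P)+d(q,P)\ge d(p,q)$, with equality exactly when $P$ is supported on $I(p,q)$. A *mechanism* $f$ maps profiles $\mathbf x\in G^n$ to lotteries.

**Definition 2.1 (Group-strategyproofness).** A mechanism $f$ is *group-strategyproof* if, for every profile $\mathbf x$, every nonempty $S\subseteq N$ and all reports $\mathbf x'_S$, some $i\in S$ has $d(x_i,f(\mathbf x))\le d(x_i,f(\mathbf x'_S,\mathbf x_{-S}))$.

**Definition 2.2 (Unanimity).** A mechanism $f$ is *unanimous* if $f(x,\dots,x)=x$ for all $x\in G$.

**Definition 2.3 (Block).** A *block* $B$ is a maximal connected subnetwork that contains a cycle and stays connected when any one point is deleted.

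A simple path between two points of a block stays inside it, so $I(p,q)\subseteq B$ for $p,q\in B$.

The *social cost* of $P$ is $\sum_i d(x_i,P)$, and its *maximum cost* is $\mathbb E_{y\sim P}\max_i d(x_i,y)$. A mechanism is a *$\rho$-approximation* if on every profile its cost is at most $\rho$ times that of the best point. Any mechanism with a finite ratio is unanimous.

We use three basic facts. The first two are the network versions of tools of Tang et al.

**Lemma 2.4 (Cost continuity).** *Let $f$ be group-strategyproof and let $S\neq\emptyset$. Fix the reports outside $S$, and let $P_x$ be the outcome when all of $S$ report $x$. Then*
$$d(x,P_x)\le d(x,P_{x'})\qquad\text{for all }x,x',\tag{1}$$
*and $x\mapsto d(x,P_x)$ is 1-Lipschitz.*

*Proof.* Agents at the same point have the same cost, which gives (1). Hence $d(x,P_x)\le d(x,x')+d(x',P_{x'})$. ∎

**Lemma 2.5 (Binding).** *Partition $N$ into $m$ groups, some possibly empty. Define an $m$-agent mechanism by giving each group a common report. If $f$ is unanimous and group-strategyproof, so is the new mechanism.*

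*Proof.* A profitable deviation changes the outcome, so it involves a nonempty group. It is then a profitable deviation from $f$ by the union of the deviating groups. Unanimity is immediate. ∎

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. The lotteries form a compact space under weak convergence, and $P\mapsto d(x,P)$ is continuous. So any sequence $(f_k)$ of $m$-agent mechanisms has a profile-by-profile limit $\lim_{\mathcal U}f_k$.

**Lemma 2.6 (Limits).** *If every $f_k$ is unanimous and group-strategyproof, so is $\lim_{\mathcal U}f_k$.*

*Proof.* Fix a profile and a deviation. The coalition is finite, so one fixed member fails to gain for a set of indices $k$ in $\mathcal U$. Her weak inequality passes to the limit. Unanimity is immediate. ∎

## 3 Social Cost

The upper bound comes from a simplified form of a mechanism of Tang et al.

**Mechanism 1.** *Return $x_1$ or $x_2$, each with probability $1/2$.*

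Mechanism 1 is a group-strategyproof $n/2$-approximation on every network (Appendix B.1). The rest of this section proves the lower bounds.

Throughout, $f$ is unanimous and group-strategyproof. We write $f_S(x,v)$ for the outcome when all of $S$ report $x$ and all other agents report $v$.

### 3.1 Output Space Reduction

By unanimity, the agents can jointly obtain any point. No point can therefore be strictly better than the outcome for all of them.

**Lemma 3.1.** *The lottery $f_S(x,v)$ is supported on $I(x,v)$.*

*Proof.* Let $P=f_S(x,v)$, and suppose that $d(x,P)+d(v,P)>d(x,v)$. Both terms on the left are then positive. Divide a shortest path from $x$ to $v$ in the ratio $d(x,P):d(v,P)$. Every agent strictly prefers the dividing point to $P$, a contradiction. ∎

A *tripod* at a vertex $v$ of degree at least three consists of three *legs* of a common length $\tau_0$, leaving $v$ along different edges. We take $\tau_0$ so small that the only shortest path between two points of the tripod is the one inside it.

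**Lemma 3.2.** *Let $n=3$, and let agent $j$ be at the point $x_j$ on leg $j$, at distance $t_j\in[0,\tau_0]$ from $v$. Then the outcome is supported on the path between two of the agents.*

*Proof.* Let $P$ be the outcome, and let $u_j=t_j-d(x_j,P)$ be the gain of agent $j$ relative to $v$. For each pair we have $u_i+u_j\le0$, with equality exactly when $P$ is supported on the path between them. Suppose that all three inequalities are strict.

If every $u_j$ is negative, then all agents prefer $v$. Otherwise, say $u_1\ge0$. We have $u_1<t_1$, since $P=x_1$ would give $u_1+u_2=0$. Choose $s$ with
$$u_1<s<\min\{t_1,-u_2,-u_3\}.$$
The point at distance $s$ along leg 1 gives the gains $s,-s,-s$, so all agents prefer it. Both cases are contradictions. ∎

### 3.2 Null Coalitions

Fix a block $B$.

**Definition 3.3.** A set $S\subseteq N$ is *null at* $v\in B$ if $f_S(x,v)=v$ for every $x\in B$.

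By unanimity, $\emptyset$ is null and $N$ is not. The next lemma spreads the absence of influence through the block in small steps. It is where 2-connectivity is used.

**Lemma 3.4.** *Let $v\in B$ and $\varepsilon>0$. Let $(P_x)_{x\in B}$ be lotteries satisfying (1), and put $g(x)=d(x,v)-d(x,P_x)$. Suppose that $P_x$ is supported on $I(v,x)$ whenever $g(x)<\min\{\varepsilon,d(v,x)\}$. If $P_x=v$ for one $x\ne v$, then $P_x=v$ for all $x\in B\setminus\{v\}$.*

*Proof.* Let $Z=\{x\in B\setminus\{v\}:P_x=v\}$. If $x\neq v$ and $g(x)\le0$, the hypothesis gives $d(v,P_x)=g(x)\le0$. Thus $Z=\{x\ne v:g(x)\le0\}$. By (1), $g$ is continuous, so $Z$ is closed in the connected set $B\setminus\{v\}$. It remains to show that $Z$ is open.

Let $x\in Z$. Choose $0<h<d(v,x)/2$ so small that the points within distance $h$ of $v$ form finitely many segments $[v,y_e]$ of length $h$, one for each direction $e$ at $v$. The condition $y_e\notin I(v,x)$ is open in $x$. So for all $x'\in B$ close enough to $x$:

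- $d(x,x')\le h/2$;
- $P_{x'}$ is supported on $I(v,x')$;
- every $y_e$ that lies in $I(v,x')$ also lies in $I(v,x)$.

We claim that each $y\in I(v,x')\setminus\{v\}$ has $d(x,y)<d(x,v)$. If $d(v,y)\le h$, then $y$ lies on a segment $[v,y_e]$ contained in $I(v,x)$, and the claim follows. If $d(v,y)>h$, then
$$d(x,y)\le d(x,x')+d(x',v)-d(v,y)\le d(x,v)+h-d(v,y)<d(x,v).$$
Hence $P_{x'}\ne v$ would give $d(x,P_{x'})<d(x,P_x)$, contrary to (1). ∎

**Lemma 3.5.** *Let $v\in B$.*

*(a) If $f_S(x,v)=v$ for one $x\in B\setminus\{v\}$, then $S$ is null at $v$.*

*(b) Every subset of a set that is null at $v$ is null at $v$.*

*(c) Let $A$ and $W$ be disjoint. If $A$ is null at $v$, and $W$ is null at every point of some neighborhood of $v$ in $B$, then $A\cup W$ is null at $v$.*

*Proof.* (a) Apply Lemma 3.4 to $P_x=f_S(x,v)$, using Lemma 3.1.

(b) Let $T\subseteq S$, and suppose that $P=f_T(x,v)\ne v$. By Lemma 3.1, $d(x,P)<d(x,v)$. When all of $S$ are at $x$, they can obtain $P$ by having $S\setminus T$ report $v$. Hence $f_S(x,v)\ne v$.

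(c) Bind $A$, $W$ and the remaining set $R$ into three agents. Suppose that $W$ is null at all points of $B$ within distance $\varepsilon$ of $v$. Fix points $p,q\in B\setminus\{v\}$ on different directions from $v$, with $d(v,q)<\varepsilon$. Choose them so close to $v$ that the only shortest path from $p$ to $q$ runs straight through $v$.

Put $R$ at $v$ and $W$ at $p$. Let $P_x$ be the outcome when $A$ reports $x$, and define $g$ as in Lemma 3.4.

We first check the hypothesis of that lemma. Suppose that $g(x)<\min\{\varepsilon,d(v,x)\}$ and that $P_x$ is not supported on $I(v,x)$. Then $d(v,P_x)>\max\{g(x),0\}$. Choose $s$ with
$$\max\{g(x),0\}<s<\min\{d(v,P_x),\varepsilon,d(v,x)\},$$
and let $y$ be at distance $s$ from $v$ on a shortest path to $x$. Since $W$ is null at $y$, agents $A$ and $R$ obtain $y$ by reporting it. Both gain, a contradiction.

Next we show that $P_q=v$. Either $P_q=q$ or $g(q)<d(v,q)$, so in both cases $P_q$ is supported on the segment $[v,q]$. If $P_q\ne v$, then both $R$ and $W$ strictly prefer $v$. They can obtain it because $A$ is null at $v$, which is again a contradiction.

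Lemma 3.4 now gives $P_p=v$, that is, $f_{A\cup W}(p,v)=v$. Apply (a). ∎

### 3.3 Base Cases

Both base cases have three agents. The first says that they cannot all move the facility off a branch point.

**Lemma 3.6.** *Let $n=3$, and fix a tripod at $v$. There are an agent $j$ and a point $x\ne v$ on leg $j$ such that $f_{\{j\}}(x,v)=v$.*

We first show that, were the lemma false, the expected distance of the facility from $v$ would be determined by the strongest agent alone. That agent must then shut out one of the other two. We reach a contradiction where all three are almost equally strong.

*Proof.* Describe a profile by $t=(t_1,t_2,t_3)$ as in Lemma 3.2. With $y$ drawn from the outcome, put
$$a_j(t)=\mathbb E\big[d(v,y)\,\mathbf 1\{y\text{ is on leg }j\}\big],\qquad r=a_1+a_2+a_3.$$
By Lemma 3.2, an agent at $v$ has cost $r$, and the gain of agent $j$ relative to $v$ is $u_j=2a_j-r$.

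Let $w_j(s)$ be the value of $r$ when $t_j=s$ and the other two coordinates are zero. Suppose for contradiction that $w_j(s)>0$ for all $j$ and all $s\in(0,\tau_0]$. We use four facts.

**(T1)** At every profile some $a_j$ is zero. Also $a_j\le t_j$ and $r\le\max_jt_j$. This follows from Lemma 3.2.

**(T2)** The gain $u_j$ is 2-Lipschitz in $t_j$, and hence $w_j$ is 2-Lipschitz. For $0\le s<t_j$,
$$2\frac{s}{t_j}\,a_j(t)-r(t)\ \le\ u_j(s,t_{-j})\ \le\ u_j(t).$$
The Lipschitz bound follows from Lemma 2.4. The right inequality holds because an agent at $t_j$ may report $s$. For the left one, let an agent at $s$ report $t_j$. A point at distance $h\le t_j$ along her own leg gives her the gain $2\min\{s,h\}-h\ge 2sh/t_j-h$. A point at distance $h$ along another leg gives her $-h$.

**(T3)** Replacing some coordinates of $t$ by zero does not increase $r$. If $a_j(t)=0$, then $r(t)=r(0,t_{-j})$.

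The first claim is (1) for the agents at $v$. For the second, (T2) gives $-r(0,t_{-j})=u_j(0,t_{-j})\le u_j(t)=-r(t)$.

**(T4)** If $\{i,j,k\}=\{1,2,3\}$, then $\max\{u_i,u_j\}\ge-w_k(t_k)$. Otherwise $i$ and $j$ would both gain by reporting $v$.

Fix $0<\tau<\min_jw_j(\tau_0)$.

*Step 1. On $[0,\tau]^3$ we have $r(t)=\max_jw_j(t_j)$.*

By (T1) and (T3), it suffices to prove this when one coordinate is zero, say $t_3=0$. Put $K=r(t_1,t_2,0)$ and $M=\max\{w_1(t_1),w_2(t_2)\}$. By (T3), $K\ge M$. Suppose that $K>M$, and let $t_3$ range over $[0,\tau_0]$.

If $a_3=0$, then $u_3=-K$. If $a_3>0$, then another $a_j$ vanishes, say $a_2=0$. In that case $u_2=-r\le-K<-w_1(t_1)$, so (T4) gives $u_3\ge-M$.

Since $u_3$ is continuous in $t_3$ and starts at $-K$, the first alternative holds throughout. At $t_3=\tau_0$ we obtain $w_3(\tau_0)\le r=K\le\tau$, a contradiction.

*Step 2. The strongest agent shuts out a fixed rival.*

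Say that $i$ *leads* at $t\in(0,\tau]^3$ if $w_i(t_i)$ strictly exceeds the other two values. Then $a_i>0$, by (T3) and Step 1.

Fix $t_i$, and let $j,k$ be the other agents. The pairs $(t_j,t_k)$ at which $i$ leads form a product set, on which $r$ is constant. By (T2), on this set the sign of $a_j$ does not depend on $t_j$, and the sign of $a_k$ does not depend on $t_k$.

Suppose that $a_j>0$ at $(t_j,t_k)$ and $a_k>0$ at $(t'_j,t'_k)$. Then $a_i$, $a_j$ and $a_k$ are all positive at $(t'_j,t_k)$, contrary to (T1). So there is an agent $\sigma_i(t_i)\ne i$ with $a_{\sigma_i(t_i)}=0$ whenever $i$ leads from $t_i$.

*Step 3. Almost equal strengths.*

Let $\lambda_0=\min_jw_j(\tau)$ and $\delta=\lambda_0/40$. For each level $\lambda\in[\lambda_0/2,\lambda_0]$, choose $T_j(\lambda)\in(0,\tau]$ with $w_j(T_j(\lambda))=\lambda$. By the pigeonhole principle there are five levels $\lambda_1<\dots<\lambda_5$ such that, for each $j$:

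- $\sigma_j(T_j(\lambda_p))$ is the same agent $\sigma_j$ for all five levels;
- the five numbers $T_j(\lambda_p)$ are within $\delta$ of one another.

Then $\lambda_5-\lambda_1\le2\delta$. When agent $j$ alone moves between these levels, $a_j=(u_j+r)/2$ changes by at most $2\delta$.

The map $j\mapsto\sigma_j$ has no fixed point, so it either contains a 2-cycle or is a 3-cycle.

Suppose first that $\sigma_1=2$ and $\sigma_2=1$. Put agent 2 at level $\lambda_2$, and let $t_3=\lambda_0/4$. With agent 1 at level $\lambda_1$, agent 2 leads, so $a_1=0$. Now move agent 1 to level $\lambda_3$. Then $a_1\le2\delta$, and $a_2=0$ because agent 1 leads. Thus $r\le2\delta+\lambda_0/4<\lambda_0/2$, contrary to Step 1.

Otherwise, after renaming, $\sigma_1=3$, $\sigma_2=1$ and $\sigma_3=2$. Write $[p,q,s]$ for the profile with levels $\lambda_p,\lambda_q,\lambda_s$.

- At $[1,4,3]$ we have $a_1=0$. So at $[5,4,3]$ we have $a_1\le2\delta$ and $a_3=0$, which gives $a_2\ge\lambda_1-2\delta$.
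- At $[2,1,1]$ we have $a_3=0$. So at $[2,1,3]$ we have $a_3\le2\delta$ and $a_2=0$, which gives $a_1\ge\lambda_1-2\delta$.

The profile $[5,1,3]$ arises from $[5,4,3]$ by moving agent 2, and from $[2,1,3]$ by moving agent 1. At this profile,
$$2\lambda_1-8\delta\le a_1+a_2\le r=\lambda_5\le\lambda_1+2\delta.$$
Hence $\lambda_1\le\lambda_0/4$, a contradiction. ∎

**Corollary 3.7.** *Let $n$ be arbitrary, and let $v$ be a branch point of $B$. Among any three disjoint sets of agents, one is null at $v$.*

*Proof.* By Lemma 3.5(b), we may enlarge the sets to a partition of $N$. Bind them, and apply Lemma 3.6 to a tripod inside $B$. Then use Lemma 3.5(a). ∎

The second base case takes place on a cycle. We read indices modulo 3. The following geometric fact is proved in Appendix A.

**Lemma 3.8.** *Suppose that $B$ has at least three branch points. Then there is a cycle $C\subseteq B$ through three branch points $v_1,v_2,v_3$ of $B$ with the following properties.*

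*(a) For points of $C$, the distance along $C$ equals $d$.*

*(b) Let $m_j$ be the midpoint of the arc from $v_{j+1}$ to $v_{j+2}$ that avoids $v_j$. Then $I(m_1,m_2)\cap I(m_2,m_3)\cap I(m_3,m_1)=\emptyset$.*

**Lemma 3.9.** *Let $v_1,v_2,v_3$ be as in Lemma 3.8. No unanimous group-strategyproof mechanism for three agents has $\{j\}$ null at $v_j$ for every $j$.*

*Proof.* Suppose that such a mechanism exists. Orient $C$ so that $m_j,v_{j+2},m_{j+1}$ appear in this order. Let $2\ell_j$ be the length of the arc whose midpoint is $m_j$. Then $d(m_j,m_{j+1})=\ell_j+\ell_{j+1}$, which is less than half the length of $C$. By the triangle inequality, Lemma 3.8(b) and compactness,
$$\gamma:=\min_{y\in G}\sum_jd(m_j,y)-\sum_j\ell_j>0.$$

Fix $0<\delta<\min\{\gamma/10,\min_j\ell_j/2\}$. Place agent $j$ at the point $x_j$ obtained by moving $m_j$ along $C$ through a signed distance $\theta_j\in[-\delta,\delta]$. Write her cost as $\ell_j+e_j$.

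Agents $j$ and $j+1$ can obtain $v_{j+2}$, which is at distances $\ell_j-\theta_j$ and $\ell_{j+1}+\theta_{j+1}$ from them. Therefore
$$e_j\le-\theta_j\quad\text{or}\quad e_{j+1}\le\theta_{j+1}\qquad\text{for each }j.\tag{2}$$
In particular, at most one agent has $e_j>\delta$. On the other hand, $\sum_je_j\ge\gamma-3\delta$. So exactly one agent has $e_j>\delta$, and she has $e_j\ge\gamma-5\delta>5\delta$. Call her the *loser*.

If $k$ is the loser, then (2) gives $e_{k+1}\le\theta_{k+1}$ and $e_{k+2}\le-\theta_{k+2}$. The triangle inequality between $x_{k+1}$ and $x_{k+2}$ gives $e_{k+1}+e_{k+2}\ge\theta_{k+2}-\theta_{k+1}$. Together these imply
$$\theta_{k+1}\ge\theta_{k+2}.$$

Hence the loser is agent 3 at $\theta=(\delta,0,\delta/2)$, and agent 1 at $\theta=(-\delta/2,0,-\delta)$. The profile $\theta=(\delta,0,-\delta)$ arises from each of these by moving the loser through a distance of $3\delta/2$. By cost continuity, it has both $e_3>\delta$ and $e_1>\delta$. This is a contradiction. ∎

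### 3.4 Scale Reduction

We now return to $n$ agents and divide almost all of them among three branch points.

**Lemma 3.10.** *Let $v_1,v_2,v_3$ be branch points of $B$. There is a partition $N=A_1\cup A_2\cup A_3\cup W$, with empty parts allowed, such that $|W|\le2$ and $A_p$ is null at $v_p$ for each $p$.*

*Proof.* Let $\alpha_p$ be the least $i$ such that $\{1,\dots,i\}$ is not null at $v_p$. Let $\beta_p$ be the greatest $i$ such that $\{i,\dots,n\}$ is not null at $v_p$. If $\alpha_p<\beta_p$, then by Corollary 3.7 the agents strictly between them form a null set at $v_p$.

For the purposes of this proof, name the points so that $\alpha_1$ is the largest of the $\alpha_p$ and $\beta_3\le\beta_2$. Put
$$A_1=\{i:i<\alpha_1\},\qquad A_2=\{i:\alpha_1<i<\beta_3\},\qquad A_3=\{i:i>\max\{\alpha_1,\beta_3\}\}.$$
Every member of $A_2$ lies strictly between $\alpha_2$ and $\beta_2$. So each $A_p$ is null at $v_p$, by the definitions and Lemma 3.5(b). The agents left over belong to $\{\alpha_1,\beta_3\}$. ∎

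**Theorem 1 (restated).** *If a block $B$ of $G$ has at least three branch points, then every group-strategyproof mechanism on $G$ has ratio at least $c(G)\,n$ for the social cost, where $c(G)>0$.*

*Proof.* Otherwise there are group-strategyproof $\rho_k$-approximations for $n_k$ agents with $\rho_k/n_k\to0$. They are unanimous, and $n_k\to\infty$ because $\rho_k\ge1$.

Take $v_1,v_2,v_3$ from Lemma 3.8. For each $k$, bind the groups $A_1,A_2,A_3,W$ of Lemma 3.10 into agents $1,2,3,4$, and call the resulting mechanism $g_k$.

Put $W$ at $x$ and everyone else at $z$. The optimal social cost is at most $2D$, where $D$ is the diameter of $G$. Hence
$$d\big(z,g_k(z,z,z,x)\big)\le\frac{2D\rho_k}{n_k-2}\longrightarrow0.$$

By Lemmas 2.5 and 2.6, $g=\lim_{\mathcal U}g_k$ is unanimous and group-strategyproof. For $g$, the set $\{p\}$ is null at $v_p$ for $p=1,2,3$, and $\{4\}$ is null at every point of $B$. By Lemma 3.5(c), $\{1,4\}$ is null at $v_1$. Binding agents 1 and 4 now gives a mechanism that contradicts Lemma 3.9. ∎

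To obtain the constant $1/2$, we let the branch points become dense on a circle.

**Theorem 2 (restated).** *For $n\ge3$ and $\rho<n/2-1$, some planar network admits no group-strategyproof $\rho$-approximation for the social cost. Every network admits a group-strategyproof $n/2$-approximation.*

*Proof.* The upper bound is Mechanism 1. For the lower bound, let $C$ be a circle of length 1. For $k\ge3$, let the prism $G_k$ consist of $C$, a second copy of $C$, and $k$ rungs of length $1/k$ that join corresponding equally spaced points. It is planar and is a single block.

The natural projection $\pi:G_k\to C$ satisfies
$$d_C(x,\pi y)\le d_{G_k}(x,y)\le d_C(x,\pi y)+2/k\qquad(x\in C,\ y\in G_k).\tag{3}$$

Suppose that every $G_k$ has a group-strategyproof $\rho$-approximation $f^k$. For $\mathbf x\in C^n$, let $h(\mathbf x)$ be the limit along $\mathcal U$ of the projections of $f^k(\mathbf x)$. By (3) and the proof of Lemma 2.6, $h$ is a unanimous group-strategyproof $\rho$-approximation on $C$.

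We claim that at every $z\in C$, one of any three disjoint sets is null for $h$. Let $z_k\in C$ be a rung endpoint nearest to $z$. By Corollary 3.7, one fixed set $S$ among the three is null at $z_k$ for a set of indices in $\mathcal U$. For these indices, cost continuity for $N\setminus S$ gives
$$d\big(z,f^k_S(x,z)\big)\le d(z,z_k)\le1/k\qquad\text{for all }x\in C.$$
This proves the claim.

Choose $z\in C$ at which the number of sets that are not null for $h$ is as large as possible. By cost continuity, a set that is not null at $z$ remains so near $z$. By maximality, every set that is null at $z$ therefore remains null near $z$. Lemma 3.5(c), applied to the block $C$, shows that disjoint unions of sets null at $z$ are null at $z$.

By the claim, at most two singletons are not null at $z$. So some set of $n-2$ agents is null at $z$. Put these agents at a point $x\ne z$, and put the other two at $z$. The outcome $z$ costs $(n-2)\,d(x,z)$, whereas $x$ costs $2\,d(x,z)$. Hence $\rho\ge n/2-1$. ∎

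## 4 Maximum Cost

On a path we use the *left-right-middle* rule. It returns each of the two extreme reports with probability $1/4$, and their midpoint with probability $1/2$. Procaccia and Tennenholtz [2009] proved that on a line this rule is group-strategyproof and is a $3/2$-approximation for the maximum cost.

On the circle we keep the case distinction of the hybrid mechanism of Alon et al. We replace their second case by a lottery that costs the same from every location.

**Mechanism 2.** *If the reports lie in an open semicircle, apply the left-right-middle rule to the shortest arc containing them. Otherwise, choose a point that minimizes the maximum cost, and return that point or its antipode, each with probability $1/2$.*

Mechanism 2 is a group-strategyproof $3/2$-approximation (Appendix B.2).

**Theorem 3 (restated).** *For $n\ge3$, the optimal group-strategyproof ratio for the maximum cost is $3/2$ on paths and circles, and $2$ on every other network.*

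*Proof.* On paths and circles, the two rules above give the upper bound. The matching lower bound is known [Procaccia and Tennenholtz 2009; Alon et al. 2009], and we recall the argument.

Place two nonempty groups at points $p$ and $q$ inside an edge, a small distance $\delta$ apart. One group, say the one at $q$, has cost at least $\delta/2$. Move it to the point $q'$ for which $q$ is the midpoint of $p$ and $q'$. By (1) and Lemma 3.1, the new outcome $P$ has $d(q,P)\ge\delta/2$ and is supported between $p$ and $q'$. Its maximum cost is $\delta+d(q,P)\ge3\delta/2$, while the optimum is $\delta$.

Every other network has a vertex $v$ of degree at least three. Given a group-strategyproof mechanism with a finite ratio, bind the agents into three nonempty groups. Lemma 3.6 gives a profile with some agents at $x\ne v$ and the rest at $v$, whose outcome is $v$. Its maximum cost is twice that of the midpoint. Conversely, always returning $x_1$ is a group-strategyproof $2$-approximation, by the triangle inequality. ∎

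## 5 Discussion and Open Problems

For the social cost, we do not settle networks whose blocks are all circles or theta graphs, beyond the known cases of trees and the circle itself. The simplest open instances are a theta graph and a circle with one pendant edge. Our proof does not reach them because Lemma 3.9 needs three distinct points.

Two quantitative questions also remain. One is to find an explicit value of $c(G)$, for instance for $K_4$ with unit edges. The other is to close the gap between $n/2-1$ and $n/2$ in Theorem 2.

Our lower bounds use only deviations in which every member gains strictly. They therefore also hold for the stronger notion of group-strategyproofness in which some members may be indifferent. We make no such claim for the upper bounds.

## References

- N. Alon, M. Feldman, A. D. Procaccia and M. Tennenholtz. 2009. Strategyproof approximation mechanisms for location on networks. arXiv:0907.2049.
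- Z. Barak. 2026. Facility location mechanism design: Breaking the deterministic barrier. arXiv:2605.24750.
- L. E. Dubins and E. H. Spanier. 1961. How to cut a cake fairly. *American Mathematical Monthly* 68, 1–17.
- J. Hastings and M. Ivkov. 2026. Maximum-cost strategic facility location: The limits of randomization. arXiv:2608.16019.
- R. Meir. 2019. Strategyproof facility location for three agents on a circle. In *Symposium on Algorithmic Game Theory*.
- H. Moulin. 1980. On strategy-proofness and single peakedness. *Public Choice* 35, 437–455.
- A. D. Procaccia and M. Tennenholtz. 2009. Approximate mechanism design without money. In *ACM Conference on Electronic Commerce*.
- K. Rogowski and M. Dziubiński. 2026. Search and verification for strategyproof facility location on metric graphs. arXiv:2611.05092.
- J. Schummer and R. V. Vohra. 2002. Strategy-proof location on a network. *Journal of Economic Theory* 104, 405–428.
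- P. Tang, D. Yu and S. Zhao. 2020. Characterization of group-strategyproof mechanisms for facility location in strictly convex space. In *ACM Conference on Economics and Computation*. arXiv:1808.06320.

## Appendix A Proof of Lemma 3.8

All branch points in this proof are branch points of $B$.

Some cycle in $B$ passes through three branch points. To see this, take a cycle through two branch points $p$ and $q$. If it contains no other branch point, take a third one, $s$. By 2-connectivity, two paths lead from $s$ to distinct points of the cycle, meeting each other only at $s$ and meeting the cycle only at their ends. These ends are branch points, so they are $p$ and $q$. Together with one arc, the two paths form the required cycle.

Let $C$ be shortest among the cycles in $B$ that pass through at least three branch points. Let $v_1,v_2,v_3$ be three of these points.

(a) Suppose that a shortest path between two points of $C$ is shorter than their distance along $C$. Cut it at its visits to $C$. One piece $Q$ meets $C$ only at its ends and is shorter than both arcs between them. Since $Q\subseteq B$, its ends are branch points. One of the two arcs contains a third branch point. That arc and $Q$ form a shorter cycle through three branch points, a contradiction.

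(b) The arc from $m_j$ to $m_{j+1}$ through $v_{j+2}$ is shorter than half of $C$. By (a), it equals $I(m_j,m_{j+1})\cap C$. The three arcs have no common point, so a point $y$ lying in all three intervals is outside $C$.

A shortest path from $y$ to $m_1$ lies in $I(m_1,m_2)\cap I(m_3,m_1)$. It therefore meets $C$ only at $m_1$, and $m_1$ is a branch point. The same holds for $m_2$. The two paths join to form a shortest path from $m_1$ to $m_2$. With the arc through $v_3$, this path forms a cycle through the branch points $m_1,v_3,m_2$. Its length is $2\,d(m_1,m_2)$, which is less than the length of $C$. This is a contradiction. ∎

## Appendix B Proofs of Mechanisms

### B.1 Mechanism 1

**Proposition B.1.** *Mechanism 1 is group-strategyproof and is an $n/2$-approximation for the social cost.*

*Proof.* Under truthful reports, the costs of agents 1 and 2 sum to $d(x_1,x_2)$. No lottery gives a smaller sum, so they cannot both gain. If a coalition contains exactly one of them, a lie only moves her half of the lottery away from her. A coalition containing neither has no effect.

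Let $y$ be optimal. Put $a=d(x_1,y)+d(x_2,y)$ and $b=\sum_{i\ge3}d(x_i,y)$. Agents 1 and 2 together pay at most $a$, and each other agent $i$ pays at most $d(x_i,y)+a/2$. The total is at most $\frac n2a+b\le\frac n2(a+b)$. ∎

### B.2 Mechanism 2

**Proposition B.2.** *Mechanism 2 is group-strategyproof and is a $3/2$-approximation for the maximum cost.*

*Proof.* Scale the circle to length 1. Call a profile *narrow* if it lies in an open semicircle.

On a narrow profile whose arc has length $2h$, the optimum is $h$ and the mechanism has maximum cost $3h/2$. On any other profile the optimum $\mathrm{OPT}$ is at least $1/4$. The mechanism then has maximum cost at most $\mathrm{OPT}/2+1/4\le3\,\mathrm{OPT}/2$.

If the reports are not narrow, the outcome costs exactly $1/4$ from every point. At a truthful narrow profile, each agent pays at most $h<1/4$. So truthful costs never exceed $1/4$. A profitable deviation must therefore produce narrow reports and give every member of the coalition a cost below $1/4$.

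Let the arc of these reports have midpoint $m$ and length $2h$. Let $H$ be the open semicircle centered at $m$. For a point at distance $s\ge1/4$ from $m$, the distances to the two ends of the arc sum to $\min\{2s,1-2h\}\ge1/2$. The cost at that point is thus at least $1/8+s/2\ge1/4$. Hence every member of the coalition lies in $H$. Every other agent reports truthfully, so she lies in $H$ as well.

Both the true and the reported profile therefore lie in $H$, which is isometric to an interval. On such profiles the mechanism is the left-right-middle rule. That rule is group-strategyproof, a contradiction. ∎
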